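\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTf}{\mathrm{OPT}_{\mathrm{fair}}}
\newcommand{\OPTb}{\mathrm{OPT}_{\mathrm{bonus}}}
\newcommand{\Be}{\mathcal{B}e}
\newcommand{\X}{\mathcal{X}(n)}
\newcommand{\one}{\mathbf{1}}

\title{Beyond the Bonus: Maximizing Surprise over All Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Kong, Liu, Schoenebeck and Xu determined the final-round bonus that maximizes the expected surprise of an $n$-round competition when the audience has a Beta prior over the players' abilities. We maximize over \emph{all} rules under which winning a round never hurts. For every $n$ and every Beta prior, the optimum is an explicit point system: an initial block of rounds (possibly empty) is worth nothing, later rounds are worth more and more, and the weaker player receives the expected lead as a head start. We also study fair rules, which treat the players alike. We find the exact fair optimum for symmetric priors and for known abilities. For every fixed Beta prior, we determine its value up to an additive $o(\sqrt{\ln n/n})$ and give a point system that attains this accuracy. The best bonus always achieves $3/4$ of the fair optimum, but it loses an explicit additive constant as $n$ grows. Finally, we characterize the best bonus for general priors, which replaces the known linear-time algorithm by a binary search.
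\end{abstract}

\section{Introduction}

A competition is fun to watch when the audience keeps changing its mind about who will win. Ely, Frankel and Kamenica~\cite{efk} call the total movement of this belief \emph{surprise}. An organizer cannot choose the results of the rounds, but can choose how they are turned into a winner. Huang et al.~\cite{bonus} optimized one such choice, the point value of the final round. They asked what happens if the values may increase from round to round, or may depend on earlier results.

\paragraph{Key Question} Among all ways to name a winner from the results of $n$ rounds, which one generates the most expected surprise?

\paragraph{Types of Rules} We always require that winning a round never hurts, since otherwise a player could gain by throwing it. This leaves a doubly exponential number of \emph{rules}. They include arbitrary point values, sets and tie-breaks, and all history-dependent bonuses that meet the requirement. A rule is \emph{fair} if exchanging the players' results exchanges the winner. The \emph{bonus rules} of~\cite{bonus} form a one-parameter family of fair rules. As in~\cite{bonus}, the prior is a Beta distribution $\Be(\alpha,\beta)$, with the \emph{symmetric} case $\alpha=\beta$ and the \emph{certain} case of known abilities as special cases.

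\paragraph{Techniques} We show that the surprise of any rule is a weighted sum of the influences of the rounds. Under a Beta prior, the correlation of a rule with a linear score is also such a sum. Matching the two sums gives an upper bound that one point system attains. For fair rules we add the Erd\H{o}s--Ko--Rado theorem, whose extremal families turn out to be the bonus rules.

\begin{table}[ht]\centering\small
\begin{tabular}{llll}
\toprule
 & Symmetric & Certain & General\\
\midrule
Bonus rules~\cite{bonus} & closed form & root of an equation & $O(n)$ algorithm\\
Bonus rules (here) & & & single sign change; binary search\\
All rules (here) & increasing points & equal points, head start & increasing points, head start\\
Fair rules (here) & increasing points & a bonus rule & $0,\dots,0,1,2,\dots,m$ plus a bonus$^\dagger$\\
\bottomrule
\end{tabular}
\caption{\textbf{Optimal rules.} The entry $\dagger$ is optimal up to $o(\sqrt{\ln n/n})$ for a fixed prior. The other entries are exact for every $n$. The certain case for all rules is classical; see Section~\ref{sec:related}.}
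\label{table}
\end{table}

\subsection{Results}

Table~\ref{table} summarizes the results. The main one is Theorem~\ref{thm:all}, which answers the key question for all $n,\alpha,\beta$.

\paragraph{Insight 1. Unknown abilities call for a warm-up followed by rising stakes.} The optimal value of round $j$ is a truncated harmonic sum. For a fixed prior and large $n$, only the last $m\sim\sqrt{2(\alpha+\beta)n\ln n}$ rounds score, and their values are nearly proportional to $1,2,\dots,m$. The earlier rounds still surprise the audience, because they reveal who is stronger.

\paragraph{Insight 2. Known abilities call for a single bonus.} In the certain case, no fair rule of any kind beats the best bonus rule.

\paragraph{Insight 3. Under uncertainty, a bonus is good but not optimal.} It always achieves $3/4$ of the fair optimum. For a fixed prior, both values grow logarithmically in $n$ and their difference tends to a positive constant, which is $1/2$ for the uniform prior.

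\medskip
We do not determine the exact fair optimum for every asymmetric prior and every finite $n$. We do show that it is not always a point system (Theorem~\ref{thm:fair}).

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{bonus}, whose model we use. Huang, Lu, Guo and Kong~\cite{snitch} optimize the reward of a single ``game changer'' in a game of random length. Both papers tune one parameter. We know of no earlier optimization over all rules in this model.

In the certain case, surprise is proportional to total influence, which a threshold function maximizes among monotone functions~\cite{fk}. Our final step, maximizing a linear functional outcome by outcome, is the same as in that classical argument. Influences averaged over a prior are the semivalues of~\cite{dnw}. The integration by parts in Claim~\ref{cla:cov} is Stein's identity for the Beta distribution~\cite{gr}.

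Applying the Erd\H{o}s--Ko--Rado theorem to all set sizes at once goes back to work on profile vectors~\cite{efk2}. We also use the biased version of that theorem~\cite{ak} and Friedgut's stability theorem~\cite{friedgut}; see~\cite{ekl} for sharper forms. A consequence of the biased version is that a single decisive round gives the weaker player the best possible chance, a fact that~\cite{bonus} discusses following~\cite{mnt}. Our proof that a rule is not a point system uses a standard trading argument~\cite{tz}.

\section{Problem Statement}

Alice and Bob play $n\ge2$ rounds. Let $Y_i=1$ if Alice wins round $i$ and $Y_i=-1$ otherwise. The \emph{lead} of an outcome $z\in\{-1,1\}^n$ is $\ell(z)=\sum_i z_i$. We write $u_+=\max\{u,0\}$.

\begin{definition}[Rules]
A \emph{rule} is a coordinatewise nondecreasing function $f:\{-1,1\}^n\to\{0,1\}$, where $f=1$ means that Alice wins. It is \emph{fair} if $f(-z)=1-f(z)$ for all $z$. The \emph{point system} with values $a_j\ge0$ and head start $h$ for Bob declares Alice the winner if $\sum_j a_jY_j>h$ and Bob the winner if $\sum_ja_jY_j<h$. A tie goes to the winner of round $n$.
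\end{definition}

A point system with $h=0$ is fair. Let $\X$ be the set of integers in $[0,n]$ with the parity of $n$. For $x\in\X$, the \emph{bonus rule} $f_x$ has values $(1,\dots,1,x)$ and $h=0$.

\subsection{Optimization Goal}

The belief after round $i$ is $B_i=\E[f(Y)\mid Y_1,\dots,Y_i]$. The expected overall surprise~\cite{efk,bonus} is
\[
S(f)=\sum_{i=1}^n\E|B_i-B_{i-1}|.
\]
Its maxima over all rules, fair rules and bonus rules are denoted $\OPT\ge\OPTf\ge\OPTb$.

\subsection{Model of Prior Belief}

Given $p$, Alice wins the rounds independently with probability $p$. The prior of $p$ is $\Be(\alpha,\beta)$, with density $\pi$. By symmetry we assume $\alpha\ge\beta>0$. Put
\[
s=\alpha+\beta,\qquad d=\alpha-\beta,\qquad \eta=\E Y_i=d/s,
\]
\[
H_j=\sum_{i=1}^j\frac1{s+i-1}\quad(H_0=0),\qquad w_j=1+H_j,\qquad c_j=w_j-H_n.
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:sums}
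\sum_{j=1}^kw_j=(s+k)H_k,\qquad \sum_{j=1}^nc_j=sH_n .
\end{equation}
In the certain case, $p\in[\frac12,1)$ is known and $\eta=2p-1$.

Let $Q(y)$ be the probability of one particular outcome with lead $y$. Thus
\[
Q(y)=\frac{\mathrm B(\alpha+\frac{n+y}2,\ \beta+\frac{n-y}2)}{\mathrm B(\alpha,\beta)},\qquad\text{or}\qquad Q(y)=p^{\frac{n+y}2}(1-p)^{\frac{n-y}2}\ \text{ in the certain case.}
\]
For real $y\in[-n,n]$, define
\[
\bar Q(y)=\frac{Q(y)+Q(-y)}2,\qquad T(y)=\frac{Q(y)-Q(-y)}{Q(y)+Q(-y)}.
\]

\subsection{Method Overview}

\begin{description}
\item[Step 1 (Main Technical Lemma)] We write $S(f)$ as a weighted sum of influences.
\item[Step 2 (Water-filling)] We raise the small weights to a common level, chosen so that the resulting upper bound is maximized by a rule that ignores those rounds.
\item[Step 3 (Fairness)] We pair each outcome with its mirror image and count the outcomes in which Alice can win with a minority of the rounds.
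\end{description}

\section{Main Technical Lemma}

Write $\E_p$ for expectation given $p$, and let $P(p)=\E_pf$. Let $\Inf_j(p)$ be the probability, given $p$, that flipping round $j$ changes the winner. Conditioning on the other rounds gives the first identity below. The second is the Margulis--Russo formula~\cite{russo}.
\begin{equation}\label{eq:inf}
\E_p[f\cdot(Y_j-(2p-1))]=2p(1-p)\Inf_j(p),\qquad P'(p)=\sum_j\Inf_j(p).
\end{equation}
The \emph{influence} of round $j$ is $I_j=I_j(f)=\E[2p(1-p)\Inf_j(p)]\ge0$.

\begin{lemma}[Main Technical Lemma]\label{lem:main}
For every rule $f$,
\begin{equation}\label{eq:round}
\E|B_i-B_{i-1}|=I_i+\frac1{s+i-1}\sum_{j\ge i}I_j ,
\end{equation}
and
\[
S(f)=\E\Big[f\sum_jc_j(Y_j-\eta)\Big]=\sum_jw_jI_j .
\]
In the certain case, $S(f)=\E[f\sum_j(Y_j-\eta)]=\sum_jI_j$.
\end{lemma}

For a bonus rule we have $I_1=\dots=I_{n-1}$, and \eqref{eq:round} recovers the ratio lemma of~\cite{bonus}.

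\paragraph{Proof Sketch} Monotonicity removes the absolute values, so $S(f)$ is the correlation of $f$ with a linear score. The next claim turns every such correlation into influences.

\begin{claim}\label{cla:cov}
For every rule $f$ and every $b\in\mathbb R^n$,
\[
\E\Big[f\sum_jb_j(Y_j-\eta)\Big]=\sum_j\Big(b_j+\frac1s\sum_ib_i\Big)I_j .
\]
\end{claim}

\begin{proof}
By \eqref{eq:inf}, $\E[f\cdot(Y_j-\eta)]=I_j+\E[P(p)(2p-1-\eta)]$. The function $p(1-p)\pi(p)$ vanishes at $0$ and $1$, and its derivative is $-\frac s2(2p-1-\eta)\pi(p)$. Integrating by parts gives
\[
\E[P(p)(2p-1-\eta)]=\frac2s\E[p(1-p)P'(p)]=\frac1s\sum_iI_i .
\]
Multiply by $b_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix the first $i-1$ results. Let $q$ be the conditional probability that Alice wins round $i$, and let $B^+$ and $B^-$ be the beliefs after a win and a loss. As in~\cite{bonus}, the relation $B_{i-1}=qB^++(1-q)B^-$ shows that the conditional expected surprise of round $i$ is $2q(1-q)|B^+-B^-|$.

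The posterior densities of $p$ after a win and after a loss have ratio proportional to $p/(1-p)$, so the first posterior is stochastically larger. Alice's chance of winning the competition is nondecreasing in both $p$ and $Y_i$. Hence $B^+\ge B^-$, and the conditional expected surprise is
\[
2q(1-q)(B^+-B^-)=\E[f\cdot(Y_i-(2q-1))\mid Y_1,\dots,Y_{i-1}].
\]
The Beta posterior gives $2q-1=\eta+\frac1{s+i-1}\sum_{j<i}(Y_j-\eta)$. Therefore
\[
\E|B_i-B_{i-1}|=\E\Big[f\cdot\Big(Y_i-\eta-\frac1{s+i-1}\sum_{j<i}(Y_j-\eta)\Big)\Big].
\]
The coefficients here sum to $s/(s+i-1)$, so Claim~\ref{cla:cov} gives \eqref{eq:round}. Summing the last display and \eqref{eq:round} over $i$ gives the two expressions for $S(f)$. In the certain case $q=p$, and the same computation applies with \eqref{eq:inf} in place of Claim~\ref{cla:cov}.
\end{proof}

\section{Finite Case}

We state the results first, then develop the common tools, and then treat the symmetric, certain and general priors.

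\subsection{Results in Finite Case}

\begin{theorem}[All rules]\label{thm:all}
For all $\alpha\ge\beta>0$ and $n\ge2$, let
\[
\tau=\max_{0\le k<n}\frac{(s+n)H_n-(s+k)H_k}{s+n-k},\qquad a_j=(1+H_j-\tau)_+ .
\]
The point system with values $a_j$ and head start $d\tau$ maximizes $S$ over all rules, and
\[
\OPT=\tfrac12\,\E\Big|\sum_ja_jY_j-d\tau\Big|.
\]
Every optimal rule agrees with this system on all outcomes that are not ties.
\end{theorem}

We will see that $\sum_ja_j=s\tau$, so the head start is exactly Alice's expected lead in points. For example, take the uniform prior and $n=5$. The values are proportional to $(3,23,38,50,60)$, which amounts to ``best of the last three rounds''. This rule has surprise $409/450\approx0.909$. The best bonus, $x=3$, has surprise $263/300\approx0.877$.

\begin{theorem}[Fair rules]\label{thm:fair}
Let $\alpha\ge\beta>0$ and $n\ge2$.
\begin{itemize}
\item \textbf{Symmetric and nearly symmetric, $d\in\{0,1\}$.} Let $\tau'>0$ solve $\sum_j(w_j-\tau')_+=2\beta\tau'$. The point system with values $(w_j-\tau')_+$ and no head start is an optimal fair rule. If $d=0$, then $\OPTf=\OPT$.
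\item \textbf{Certain.} $\OPTf=\OPTb$. An optimal fair rule is $f_x$, where $x$ is the least positive element of $\X$ with $x\ge(2p-1)nT(x)$.
\item \textbf{General.}
\[
\frac{\OPTb}{\OPTf}\ge\frac{(s+n)H_n}{n(1+H_n)}\ge\frac34 .
\]
\item \textbf{Concentrated prior, $d\ge1$ and $H_n+\frac{d^2}{s+n}\le1$.} An optimal fair rule picks the winner by the sign of
\[
V(z)=\sum_jc_jz_j-dH_nT(\ell(z)),
\]
with ties decided by round $n$. For infinitely many $(n,\alpha,\beta)$ in this range, no optimal fair rule is a point system.
\end{itemize}
\end{theorem}

\begin{theorem}[Bonus rules]\label{thm:bonus}
Let $\alpha\ge\beta\ge1$, $n\ge2$, and
\[
\Psi(y)=(n-1)\big(1+dH_nT(y)\big)-(sH_n-1)(y+1).
\]
Then $\Psi$ is positive on an initial interval of $[0,n]$ and nonpositive on the rest. The least $y\in\X$ with $\Psi(y)\le0$ is an optimal bonus. If there is no such $y$, then $n$ is optimal.
\end{theorem}

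Thus binary search finds the optimal bonus with $O(\log n)$ evaluations of the Gamma function and one evaluation of $H_n$, which is a difference of two digamma values. For $d=0$, the criterion reduces to the closed form of~\cite{bonus}.

\subsection{General Analysis}

\begin{lemma}[Water-filling]\label{lem:water}
Let $0<u_1\le\dots\le u_n$, and let $\tau>0$ be the unique solution of $\sum_j(u_j-\tau)_+=s\tau$. Put $a_j=(u_j-\tau)_+$ and $L=\sum_ja_jY_j-d\tau$. Then every rule satisfies
\[
\sum_ju_jI_j\le\E[fL]\le\E L_+ .
\]
Both inequalities are equalities for the point system with values $a_j$ and head start $d\tau$.
\end{lemma}

\begin{proof}
The left side of the equation for $\tau$ is continuous, nonincreasing and positive at $0$, so there is a unique solution. Since $\sum_ja_j=s\tau$, we have $L=\sum_ja_j(Y_j-\eta)$. By Claim~\ref{cla:cov},
\[
\E[fL]=\sum_j(a_j+\tau)I_j=\sum_j\max\{u_j,\tau\}I_j\ge\sum_ju_jI_j .
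\]
Also $fL\le L_+$ at every outcome. For the stated point system, $fL=L_+$. Moreover $a_n>0$, so this system ignores every round with $u_j<\tau$, even in a tie. Those rounds have $I_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Lemmas~\ref{lem:main} and~\ref{lem:water} with $u_j=w_j$. Since $\sum_j(w_j-\tau)_+=\max_k\sum_{j>k}(w_j-\tau)$, the solution is $\tau=\max_{k<n}\sum_{j>k}w_j/(s+n-k)$. By \eqref{eq:sums}, this is the stated value. As $\E L=0$, we have $\E L_+=\frac12\E|L|$. Finally, an optimal rule satisfies $\E[fL]=\E L_+$, and every outcome has positive probability. So $f=1$ where $L>0$ and $f=0$ where $L<0$.
\end{proof}

For fair rules we need three more tools.

\begin{claim}\label{cla:mirror}
For every fair rule and every $b\in\mathbb R^n$, under a Beta prior or in the certain case,
\[
\E\Big[f\sum_jb_j(Y_j-\eta)\Big]=\sum_zf(z)\,\bar Q(\ell(z))\Big(b\cdot z-\eta\,T(\ell(z))\sum_jb_j\Big).
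\]
In particular, under a Beta prior,
\begin{equation}\label{eq:V}
S(f)=\sum_zf(z)\,\bar Q(\ell(z))\,V(z).
\end{equation}
\end{claim}

\begin{proof}
The left side is $\sum_zf(z)Q(\ell(z))(b\cdot z-\eta\sum_jb_j)$. The score has mean zero, so we may replace $f(z)$ by $f(z)-1=-f(-z)$. Substituting $-z$ for $z$ then gives $\sum_zf(z)Q(-\ell(z))(b\cdot z+\eta\sum_jb_j)$. Average the two expressions. For \eqref{eq:V}, take $b=c$ and use Lemma~\ref{lem:main} and \eqref{eq:sums}.
\end{proof}

\begin{lemma}[Property of $T$]\label{lem:T}
For a Beta prior with $d>0$ and for $0<y\le n$, we have $T(y)>0$ and
\[
\frac y{T(y)}\ge\frac{s+n}{\max\{d,1\}}-d .
\]
If $d\ge1$, then $T(y)/y$ is nonincreasing on $(0,n]$.
\end{lemma}

The proof is in Appendix~\ref{app:T}. For $d=0$ we have $T=0$.

\begin{lemma}\label{lem:ekr}
Let $x$ be the least positive element of $\X$ with $x\ge\eta nT(x)$. Under a Beta prior or in the certain case, $f_x$ maximizes $\sum_jI_j$ over all fair rules.
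\end{lemma}

\begin{proof}
The number $x$ exists because $n$ satisfies the inequality. Take $b=(1,\dots,1)$ in Claim~\ref{cla:mirror}. By Claim~\ref{cla:cov}, or by \eqref{eq:inf} in the certain case, $\sum_jI_j$ is a fixed positive multiple of $\sum_zf(z)g(\ell(z))$, where
\[
g(y)=\bar Q(y)\big(y-\eta nT(y)\big)
\]
is odd. At positive leads, $g(y)<0$ for $y<x$ and $g(y)\ge0$ for $y\ge x$. For $d\ge1$, this holds because $T(y)/y$ is nonincreasing. The same reason applies in the certain case, where $T(y)=\tanh(\frac y2\ln\frac p{1-p})$. For $d<1$, Lemma~\ref{lem:T} gives $nT(y)\le y$, so $g(y)\ge0$ for all $y>0$.

For $y>0$, let $N_y$ count the outcomes with lead $-y$ that Alice wins. By fairness, she loses exactly $N_y$ outcomes with lead $y$. Hence
\[
\sum_zf(z)g(\ell(z))=\text{constant}-2\sum_{y>0}N_y\,g(y).
\]
Identify an outcome with the set of rounds that Alice wins. Any two sets on which $f=1$ intersect. Otherwise $z\le-z'$ for two such outcomes, and then $f(-z')=1=f(z')$, contradicting fairness.

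The Erd\H{o}s--Ko--Rado theorem~\cite{ekr} says that an intersecting family of $k$-subsets of an $n$-set, with $k<n/2$, has at most $\binom{n-1}{k-1}$ members. With $k=(n-y)/2$ this gives $0\le N_y\le\binom{n-1}{k-1}$, where the bound is $0$ for $k=0$. Under $f_x$, Alice wins with lead $-y$ exactly when she wins round $n$ and $y<x$. So $f_x$ attains the upper bound on $N_y$ for $y<x$ and the lower bound for $y\ge x$.
\end{proof}

\subsection{Symmetric Case}

If $d=0$, the rule in Theorem~\ref{thm:all} has no head start, so it is fair. Now let $d=1$. A fair rule has $\Inf_j(p)=\Inf_j(1-p)$. Its influences are therefore unchanged if we replace $\pi(p)$ by $\frac12(\pi(p)+\pi(1-p))$. The latter is the density of $\Be(\beta,\beta)$, because
\[
p^\beta(1-p)^{\beta-1}+p^{\beta-1}(1-p)^\beta=(p(1-p))^{\beta-1}.
\]
Apply Lemma~\ref{lem:water} to this prior, keeping the original weights $u_j=w_j$. The resulting maximizer is fair, which proves the first item of Theorem~\ref{thm:fair}.

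\subsection{Certain Case}

Here $S(f)=\sum_jI_j$, so the second item of Theorem~\ref{thm:fair} is Lemma~\ref{lem:ekr}. The condition on $x$ is equivalent to $F(x+1)\le0$ for the function $F$ of~\cite{bonus}. Thus the bonus found there is optimal among all fair rules.

\subsection{General Beta Prior Setting}

\paragraph{The factor $3/4$} Take $f_x$ from Lemma~\ref{lem:ekr}. Its first $n-1$ rounds have equal influence. By Claim~\ref{cla:cov}, $I_n-I_1=\E[f_x\cdot(Y_n-Y_1)]$. This is nonnegative, because the rounds are exchangeable and moving a win from round $1$ to round $n$ cannot hurt when $x\ge1$. Since $w_n$ is the largest weight, every fair $f$ satisfies
\[
S(f_x)\ge\frac{\sum_jw_j}n\sum_jI_j(f_x)\ge\frac{\sum_jw_j}n\sum_jI_j(f)\ge\frac{(s+n)H_n}{n(1+H_n)}\,S(f).
\]
Let $t=\ln(1+n/s)\le H_n$. The last factor is at least $t/((1+t)(1-e^{-t}))$. This is at least $3/4$ exactly when $(3-t)e^t\le3+3t$. For $t\le2$, the power series gives $(3-t)e^t\le3+2t+t^2/2\le3+3t$. For $t\ge2$, the left side decreases while the right side increases. This proves the third item of Theorem~\ref{thm:fair}.

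\paragraph{Concentrated priors} Assume the conditions of the fourth item, which imply $d^2<s+n$. For $0\le y<y'\le n$, Lemma~\ref{lem:T} gives
\[
T(y')-T(y)\le(y'-y)\frac{T(y')}{y'}\le(y'-y)\frac d{s+n-d^2}.
\]
Since $T$ is odd, the outer inequality holds throughout $[-n,n]$. Changing a loss into a win therefore changes $V$ by at least
\[
2\Big(c_1-\frac{d^2H_n}{s+n-d^2}\Big)>2\Big(1-H_n-\frac{d^2H_n}{s+n-d^2}\Big)\ge0 .
\]
So $V$ is odd and strictly increasing, and its sign defines a fair rule. This rule maximizes \eqref{eq:V} term by term. Consequently every optimal fair rule agrees with it wherever $V\ne0$. Appendix~\ref{app:nonlinear} gives parameters for which no point system does so.

\paragraph{The optimal bonus} Let $y\in\X$ with $y\le n-2$. In passing from $f_y$ to $f_{y+2}$, Alice gains the outcomes with $z_n=1$ and $\sum_{j<n}z_j=-(y+1)$, and she loses their negatives. We have $c_n=1$ and $\sum_{j<n}c_j=sH_n-1$. So the average of $V$ over the gained outcomes is
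\[
1-\frac{(sH_n-1)(y+1)}{n-1}+dH_nT(y)=\frac{\Psi(y)}{n-1}.
\]
By \eqref{eq:V}, $S(f_{y+2})-S(f_y)$ has the sign of $\Psi(y)$. Theorem~\ref{thm:bonus} now follows from the sign pattern of $\Psi$, which is proved in Appendix~\ref{app:T}.

\section{Asymptotic Case}

Fix $\alpha\ge\beta>0$ and let $n\to\infty$, so that $w_n=\ln n+O(1)$.

First consider the rule in Theorem~\ref{thm:all}, and suppose that $k$ rounds have positive value. Consecutive positive values differ by at least $1/(s+n)$, and the values sum to $s\tau\le sw_n$. Hence $k=o(n)$ and $w_{n-k}\le\tau\le w_n$, so $\tau\sim\ln n$. The differences are then $(1+o(1))/n$, and the smallest positive value is at most $(1+o(1))/n$. This gives $k^2/(2n)\sim s\ln n$, as stated in Insight 1.

For fair rules, the relevant function is
\[
\nu(p)=p(1-p)\big(\pi(p)+\pi(1-p)\big),
\]
since a fair rule has $I_j=\int_0^1\nu\,\Inf_j$.

\begin{claim}\label{cla:shape}
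There is $p_0\in(0,\frac12]$ with $\nu'>0$ on $(0,p_0)$ and $\nu'<0$ on $(p_0,\frac12)$. We have $p_0=\frac12$ if and only if $d^2\le s$. Moreover $\nu''(p_0)<0$ unless $d^2=s$, in which case $\nu''(p_0)=0$.
\end{claim}

\begin{proof}
Put $p=e^{-\xi}/(2\cosh\xi)$ with $\xi\ge0$. Then $\nu$ is proportional to $\cosh(d\xi)/\cosh^s\xi$. Its logarithmic derivative is $d\tanh(d\xi)-s\tanh\xi$, which has slope $d^2-s$ at $0$. If $d\le1$, then $d^2<s$ and the logarithmic derivative is negative for $\xi>0$. If $d>1$, then $d\tanh(d\xi)/\tanh\xi$ falls from $d^2$ to $d<s$ with negative derivative. So there is no positive zero when $d^2\le s$, and one simple positive zero otherwise.
\end{proof}

Define
\[
\nu_0=\nu(p_0),\qquad \kappa=-\nu''(p_0),\qquad v=p_0(1-p_0),\qquad M=2p_0\nu_0+\int_{p_0}^{1-p_0}\nu .
\]

\begin{theorem}\label{thm:asym}
For all fixed $\alpha\ge\beta>0$:
\begin{itemize}
\item \textbf{Bonus rules.} $\OPTb=w_nM-2p_0\nu_0+o(1)$.
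\item \textbf{Fair rules.}
\[
\OPTf=w_nM-\Big(\tfrac43\,p_0\sqrt{2\kappa v\nu_0}+o(1)\Big)\sqrt{\frac{\ln n}n}.
\]
\item \textbf{A rule attaining this expansion.} Let $m=\big\lceil\sqrt{n\max\{1,\,2\kappa vw_n/\nu_0\}}\,\big\rceil$. Use the point values $0,\dots,0,1,2,\dots,m$ with no head start, and add $(1-2p_0)\,m(m+1)/2$ points to the final round.
\end{itemize}
\end{theorem}

For the uniform prior, $\OPTb=\frac12w_n-\frac12+o(1)$, whereas $\OPTf=\frac12w_n-(\frac23+o(1))\sqrt{\ln n/n}$.

We split the loss $w_nM-S(f)$ of a fair rule into two nonnegative parts. The biased Erd\H{o}s--Ko--Rado theorem~\cite{ak} says that an intersecting family has $p$-biased measure at most $p$ for $p\le\frac12$. Thus $0\le P(p)\le p$ on $[0,\frac12]$, and $P(\frac12)=\frac12$. Let $P^*(p)=p\,\one\{p>p_0\}$. Integration by parts and Claim~\ref{cla:shape} give
\[
\sum_jI_j=2\int_0^{1/2}\nu P'=\nu(\tfrac12)-2\int_0^{1/2}\nu'P=M-D(f),\qquad D(f):=2\int_0^{1/2}|\nu'|\,|P-P^*|.
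\]
By Lemma~\ref{lem:main},
\begin{equation}\label{eq:loss}
w_nM-S(f)=w_nD(f)+C(f),\qquad C(f):=\sum_j(w_n-w_j)I_j .
\end{equation}
The first part favors spreading the influence over many rounds. The second favors placing it late.

\begin{proof}[Proof of Theorem~\ref{thm:asym} for bonus rules]
By \eqref{eq:sums}, the average of $w_n-w_j$ over $j<n$ tends to $1$. Hence $C(f_x)=(1+o(1))(M-D(f_x)-I_n)$. Consider a subsequence on which $x/n\to\mu$. By the law of large numbers, for almost every $p<\frac12$,
\[
P(p)\to p\,\one\{p>\tfrac{1-\mu}2\},\qquad \Inf_n(p)\to\one\{p>\tfrac{1-\mu}2\}.
\]
If $\mu\ne1-2p_0$, then $D(f_x)$ has a positive limit and the loss diverges. If $\mu=1-2p_0$, then $D(f_x)\to0$ and $I_n\to\int_{p_0}^{1-p_0}\nu$, so $C(f_x)\to2p_0\nu_0$.

Finally, take $x=(1-2p_0)n+O(1)$. Hoeffding's inequality gives $|P-P^*|=O(e^{-n(p-p_0)^2})$. The function $\nu'$ is integrable and is $O(|p-p_0|)$ near $p_0$. So $D(f_x)=O(1/n)$, and $w_nD(f_x)\to0$.
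\end{proof}

The other two items are proved in Appendix~\ref{app:asym}.

\section{Conclusion and Discussion}

For every Beta prior and every number of rounds, the most surprising rule is an explicit point system. For fair rules, the answer depends on the prior:
\begin{description}
\item[Symmetric] the same point system is fair and optimal;
\item[Certain] one final-round bonus is optimal;
\item[General] a warm-up, linearly increasing values and a final bonus are optimal to second order.
\end{description}

The method also handles the end-effect raised in~\cite{bonus}. Suppose that surprise in round $i$ has weight $\gamma_i$, where $0<\gamma_1\le\dots\le\gamma_n$. By \eqref{eq:round}, the objective is $\sum_ju_jI_j$ with $u_j=\gamma_j+\sum_{i\le j}\gamma_i/(s+i-1)$. Lemma~\ref{lem:water} then gives the exact optimum over all rules.

Two questions remain open. One is the exact fair optimum for the finite parameters not solved in Theorem~\ref{thm:fair}; any general answer must go beyond point systems. The other is the optimal rule for priors outside the Beta family, where Claim~\ref{cla:cov} no longer applies.

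\appendix

\section{Properties of $T$ and $\Psi$}\label{app:T}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Substitute $p=e^\xi/(2\cosh\xi)$ in the Beta integral. This shows that $Q(y)$ is proportional to $\int_0^\infty\cosh((d+y)\xi)\,\omega(\xi)\,\mathrm d\xi$, where $\omega(\xi)=(\cosh\xi)^{-s-n}$. Hence
\[
T(y)=\frac{\int_0^\infty\sinh(y\xi)\sinh(d\xi)\,\omega}{\int_0^\infty\cosh(y\xi)\cosh(d\xi)\,\omega}>0 .
\]
Integrate the denominator by parts. The boundary terms vanish because $y+d<s+n$, and we obtain
\[
\frac y{T(y)}=(s+n)\,\E\Big[\frac{\tanh\xi}{\tanh(d\xi)}\Big]-d ,
\]
where $\xi>0$ has density proportional to $\sinh(y\xi)\sinh(d\xi)\,\omega(\xi)$.

The ratio in brackets is at least $1$ if $d\le1$. If $d\ge1$, its logarithmic derivative is $2/\sinh(2\xi)-2d/\sinh(2d\xi)\ge0$, so it is nondecreasing from its limit $1/d$ at $0$. This proves the bound. For $y'>y$, the ratio $\sinh(y'\xi)/\sinh(y\xi)$ increases in $\xi$. So the law of $\xi$ is stochastically increasing in $y$, and $y/T(y)$ is nondecreasing when $d\ge1$.
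\end{proof}

\begin{proof}[Proof of the sign pattern in Theorem~\ref{thm:bonus}]
Write $\Psi(y)=\theta_0-\theta_1y+\theta_2T(y)$, where
\[
\theta_1=sH_n-1,\qquad \theta_0=n-1-\theta_1=\sum_{j<n}(1-c_j)>0,\qquad \theta_2=(n-1)dH_n\ge0 .
\]
Note that $\theta_1>0$ and $\Psi(0)>0$. If $d\ge1$, then $\Psi(y)/y$ is decreasing by Lemma~\ref{lem:T}, and we are done.

Let $d<1$. Put $R=Q(y)/Q(-y)$ and $U_\pm(y)=\theta_2\pm(\theta_0-\theta_1y)$. Then $(R+1)\Psi=RU_+-U_-$. If $U_+\le0$, then $U_-=2\theta_2-U_+\ge0$, so $\Psi\le0$. It remains to consider the initial interval on which $U_+>0$.

Let $N=n+2\beta$ and $k=(n+y)/2$. The function
\[
R_1=R\,\frac{N-y}{N+y}=\frac{\Gamma(\alpha+k)}{\Gamma(\beta+1+k)}\cdot\frac{\Gamma(\beta+1+n-k)}{\Gamma(\alpha+n-k)}
\]
is nonincreasing in $y$, because $\alpha<\beta+1$ and $\Gamma$ is log-convex. The sign of $\Psi$ is the sign of
\begin{equation}\label{eq:sign}
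R_1\frac{U_+(y)}{N-y}-\frac{U_-(y)}{N+y}=R_1\Big(\theta_1+\frac{U_+(N)}{N-y}\Big)-\Big(\theta_1+\frac{U_+(N)-2\theta_0}{N+y}\Big).
\end{equation}
Expanding gives $\frac12U_+(N)=n+\beta-\alpha H_n-\beta(s+n)H_n$. We have $H_n\ge1/s$, and \eqref{eq:sums} gives $(s+n)H_n\ge n+1/s$. Thus
\[
\tfrac12U_+(N)\le n+\beta-1-\beta n=-(\beta-1)(n-1)\le0 .
\]
So the first bracket in \eqref{eq:sign} is positive and nonincreasing on our interval, and the second is increasing. Hence \eqref{eq:sign} is decreasing there.
\end{proof}

\section{An Optimal Fair Rule That Is Not a Point System}\label{app:nonlinear}

Take $n=s=36r^2$, $d=3r$ and $y=6r$, where $r$ is a large integer. Then $H_n+d^2/(s+n)\to\ln2+\frac18<1$, so every optimal fair rule follows the sign of $V$. We have
\[
\frac{Q(y)}{Q(-y)}=\prod_{i=0}^{y-1}\Big(1+\frac d{\beta+(n-y)/2+i}\Big)\to e^{1/2},
\]
and the corresponding ratio at $3y$ tends to $e^{3/2}$. Thus $T(y)\to\tanh\frac14$ and $T(3y)\to\tanh\frac34<3\tanh\frac14$. The interval
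\[
\mathcal J=\big(\tfrac13dH_nT(3y),\ dH_nT(y)\big)\subset[0,3r]
\]
therefore has length $\Theta(r)$.

Split the rounds into $n/3$ consecutive triples. For signs $\epsilon_1,\dots,\epsilon_{n/3}$ with sum $y$, put
\[
\zeta_i=\sum_l\epsilon_l\,c_{3(l-1)+i},\qquad i=1,2,3 .
\]
These three numbers differ by at most $c_n-c_1<1$. The $c_j$ lie in $[0,1]$ and increase by at least $1/(2n)$ per round. So $\zeta_1\le-\Omega(n)$ when all plus signs come first, and $\zeta_1\ge\Omega(n)$ when they all come last. An adjacent swap changes $\zeta_1$ by at most $2$. Hence we can choose the signs so that $\zeta_1$ is within $1$ of the midpoint of $\mathcal J$.

Let $z^0$ equal $\epsilon_l$ on all of triple $l$. For $i=1,2,3$, let $z^i$ equal $\epsilon_l$ in position $i$ of triple $l$ and $-\epsilon_l$ in the other two positions. The leads are $3y$ for $z^0$ and $-y$ for the others. For large $r$,
\[
V(z^0)=3\zeta_1-dH_nT(3y)+O(1)>0,\qquad V(z^i)=-\zeta_1+dH_nT(y)+O(1)>0 .
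\]
So Alice wins these four outcomes and Bob wins their negatives. Both quadruples sum to zero, so no hyperplane strictly separates them. In a point system, however, a slight increase of $a_n$ gives a hyperplane that strictly separates the two players' winning outcomes. This completes the proof of Theorem~\ref{thm:fair}. \qed

\section{Proof of Theorem~\ref{thm:asym} for Fair Rules}\label{app:asym}

\paragraph{Notation} We count rounds from the end and write $J_t=\Inf_{n-t}$ for $0\le t<n$. Let
\[
A=\frac{m(m+1)}2,\qquad \lambda_t=\frac{(m-t)_+}A,\qquad Z=\sum_t\lambda_t\one\{Y_{n-t}=1\},\qquad \Lambda=\sum_t\lambda_tJ_t,\qquad \sigma^2=\sum_t\lambda_t^2 .
\]
Then $\sigma^2\sim4/(3m)$, $A\sigma^2\sim2m/3$ and $\max_t\lambda_t=o(\sigma)$. By \eqref{eq:inf},
\begin{equation}\label{eq:Lambda}
p(1-p)\Lambda(p)=\E_p[f\cdot(Z-p)].
\end{equation}
We also have $t\ge m-A\lambda_t$ and $w_n-w_{n-t}\ge t/(s+n)$. For $t\le m$, the first is an equality and $w_n-w_{n-t}\le t/(s+n-m)$.

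Set $(g,\rho)=(2,p_0)$ if $p_0<\frac12$, and $(g,\rho)=(1,1)$ if $p_0=\frac12$. So $\nu$ has $g$ peaks, and $g\rho=2p_0$. For fixed $K$, consider the window $W=\{p_0+\sigma u:|u|\le K\}$. If $g=2$, its mirror image contributes equally to each integral below.

Let $G$ be normal with mean $0$ and variance $v$. By the central limit theorem, $(Z-p)/\sigma$ converges in law to $G$, uniformly for $p\in W$. Its second moment is bounded, so first moments of the truncations used below also converge. We will use
\begin{equation}\label{eq:gauss}
\int_{\mathbb R}|u|\Pr[G>|u|]\,\mathrm du=\int_{\mathbb R}\big(\E(u+G)_+-u_+\big)\mathrm du=\frac v2,\qquad \int_{\mathbb R}\E[G\,\one\{u+G>0\}]\,\mathrm du=v .
\end{equation}
Put $\varepsilon=g\nu_0m/n$. If $\kappa>0$, the choice of $m$ gives
\begin{equation}\label{eq:balance}
g\kappa w_n\sigma^2\sim\frac2{3v}\,\varepsilon ,
\end{equation}
and our goal is to show that the minimum loss in \eqref{eq:loss} is $(\frac23\rho+o(1))\varepsilon$.

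\paragraph{The construction} Under the proposed rule, Alice wins if $Y_n=1$ and $Z\ge p_0$, or if $Y_n=-1$ and $Z>1-p_0$. Hoeffding's inequality gives
\[
|P(p)-P^*(p)|\le e^{-2(p-p_0)^2/\sigma^2}\qquad(0\le p\le\tfrac12).
\]
If $\kappa=0$, then $\nu'=O((p-p_0)^2)$ near $p_0$ and $m=\lceil\sqrt n\,\rceil$. So $D(f)=O(\sigma^3)$ and $C(f)=O(m/n)$, and the loss is $o(\sqrt{\ln n/n})$. Every fair rule has nonnegative loss, so this case is complete. From now on, let $\kappa>0$.

Changing $Y_n$ moves $Z$ by $o(\sigma)$. Hence, uniformly on $W$,
\[
P(p)=\rho\Pr[u+G>0]+o(1),\qquad \E_p[f\cdot(Z-p)]=\sigma\big(\rho\,\E[G\,\one\{u+G>0\}]+o(1)\big).
\]
The Hoeffding bound allows dominated convergence in $D(f)$. Together with \eqref{eq:gauss}, this gives $D(f)\sim g\kappa\sigma^2\rho v/2$. By \eqref{eq:balance}, $w_nD(f)\sim\rho\varepsilon/3$.

Since $\nu\le\nu_0$ and $J_t=0$ for $t\ge m$,
\[
C(f)\le\frac{\nu_0}{s+n-m}\int_0^1\Big(m\sum_{t\ge1}J_t-A\sum_{t\ge1}\lambda_tJ_t\Big).
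\]
By the law of large numbers, $\int_0^1J_0\to1-2p_0$. Therefore $\int_0^1\sum_{t\ge1}J_t=1-\int_0^1J_0\to g\rho$. For the second sum, keep only the $g$ windows and use \eqref{eq:Lambda}, \eqref{eq:gauss} and $\lambda_0=o(\sigma)$. Letting $n\to\infty$ and then $K\to\infty$ shows that its integral is at least $(g\rho-o(1))\sigma^2$. Thus $C(f)\le(\rho-\frac23\rho+o(1))\varepsilon$, and the total loss is at most $(\frac23\rho+o(1))\varepsilon$.

\paragraph{The matching bound} Now let $f$ be an optimal fair rule. By the construction, its loss is $O(\varepsilon)$. In particular, $D(f)\to0$. Define
\[
D_K=\int_{-K}^K|u|\,\big|P(p_0+\sigma u)-\rho\one\{u>0\}\big|\,\mathrm du\le K^2 .
\]
On $W$ we have $|\nu'|=\sigma(\kappa|u|+o(1))$. So \eqref{eq:balance} gives
\begin{equation}\label{eq:Dlow}
w_nD(f)\ge\varepsilon\Big(\frac2{3v}D_K-o(1)\Big).
\end{equation}
Here we use $P(1-p)=1-P(p)$ when $g=1$. It follows that $\limsup_nD_K$ is bounded independently of $K$. Since $P$ is nondecreasing, we also have
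\begin{equation}\label{eq:jump}
\int_WP'=P(p_0+K\sigma)-P(p_0-K\sigma)\ge\rho-\frac{2D_K}{K^2}.
\end{equation}

Next we show that, uniformly on $W$,
\begin{equation}\label{eq:corr}
\E_p[f\cdot(Z-p_0)]\le\sigma\big(\rho\,\E(u+G)_++o(1)\big).
\end{equation}
For $\rho=1$, this follows from $f\cdot(Z-p_0)\le(Z-p_0)_+$. Otherwise, fix $p_1\in(p_0,\frac12)$. We have $P(p_1)\to p_1$. Indeed, if $P(p_1)\le p_1-\delta$, then $P^*-P\ge\delta/2$ on a fixed interval ending at $p_1$, contradicting $D(f)\to0$.

Friedgut's theorem~\cite{friedgut} states the following for fixed $p_1<\frac12$. If an intersecting family has $p_1$-biased measure at least $p_1-\delta$, then it differs in measure $O(\delta)$ from the family of all sets containing some element $j$. The implied constant is independent of $n$. So there is a round $j=j(n)$ with $\E_{p_1}[f\mid Y_j=-1]\to0$. By monotonicity, the same holds uniformly for $p\le p_1$.

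By Cauchy--Schwarz, the event $Y_j=-1$ contributes at most $o(\sigma)$ to the left side of \eqref{eq:corr}. The event $Y_j=1$ contributes at most
\[
\E_p[\one\{Y_j=1\}(Z-p_0)_+]=p\,\E_p(Z-p_0)_++o(\sigma),
\]
because $Y_j$ moves $Z$ by $o(\sigma)$. This proves \eqref{eq:corr}.

Subtract $(p-p_0)P(p)=\sigma uP(p)$ from \eqref{eq:corr} and use \eqref{eq:Lambda}. On $W$ we obtain
\[
v\Lambda\le\sigma\Big(\rho\big(\E(u+G)_+-u_+\big)+|u|\,\big|P-\rho\one\{u>0\}\big|+o(1)\Big).
\]
By \eqref{eq:gauss}, $\int_W\Lambda\le\sigma^2(\rho/2+D_K/v+o(1))$. Combining this with \eqref{eq:jump} gives
\begin{align*}
C(f)&\ge\frac{g(\nu_0-o(1))}{s+n}\int_W\sum_tt\,J_t\ \ge\ \frac{g(\nu_0-o(1))}{s+n}\Big(m\int_WP'-A\int_W\Lambda\Big)\\
&\ge\varepsilon\Big(\rho-\frac{2D_K}{K^2}-\frac\rho3-\frac2{3v}D_K-o(1)\Big).
\end{align*}
When we add \eqref{eq:Dlow}, the terms $\frac2{3v}D_K$ cancel. The loss is therefore at least $\varepsilon(\frac23\rho-2D_K/K^2-o(1))$. Let $n\to\infty$ and then $K\to\infty$. The minimum loss is asymptotic to
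\[
\frac23\rho\varepsilon=\frac43\,p_0\nu_0\frac mn\sim\frac43\,p_0\sqrt{2\kappa v\nu_0}\,\sqrt{\frac{\ln n}n}. \qquad\qed
\]

\end{document}
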